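\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\wdth}{width}
\DeclareMathOperator{\slack}{slack}

\begin{document}
\title{Sharp and uniform equivalences for the truncated\\ interleaving distances of Reeb graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we sharpen the strong equivalence theorem of Chambers, Munch, and Ophelders for the truncated interleaving distances $d_I^m$ on Reeb graphs.
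The known equivalences, among these metrics and with the universal distance $d_U$, degenerate as the slope $m$ tends to $1$ and fail at $m=1$.
We define a truncated universal distance $d_U^m$, with $d_U^0=d_U$, and prove that $d_I^m\le d_U^m\le 5d_I^m$ for all $m\in[0,1]$, where both constants are optimal for every $m$.
Passing to lengths of paths turns this into an equality: $d_U^m$ is geodesic, and it is the intrinsic metric induced by $d_I^m$.
In particular, the intrinsic interleaving and functional distortion distances both equal $d_U$.
We then determine exactly which functions of $m$ arise as $d_I^m(G,H)$, and hence all relations between the members of the family.
Finally, we show that $d_U^m$ is the largest distance with a weighted stability property, and we find the optimal constants comparing each $d_I^m$ with the universal, functional distortion, and functional contortion distances.
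\end{abstract}

\section{Introduction}

A Reeb graph records how the components of the level sets of a real valued function appear, merge, split, and vanish.
Comparing data through these graphs requires a metric, and several are available.
They include the interleaving distance $d_I$~\cite{dSMP}, the functional distortion distance $d_{FD}$~\cite{BGW}, the functional contortion distance $d_{FC}$~\cite{BBF}, and the universal distance $d_U$~\cite{BLM}, which is the largest stable one; see~\cite{survey} for a survey.

Chambers, Munch, and Ophelders~\cite{CMO} placed $d_I$ in a family $d_I^m$, $m\in[0,1]$, by trimming the tails of a graph at rate $m$ while it is being smoothed.
Their main comparison theorem states that
\begin{equation}\label{eq:CMO}
d_I^m\le d_I^{m'}\le \frac{1-m}{1-m'}\,d_I^m
\qquad\text{if } 0\le m'-m<1-m'.
\end{equation}
Chaining these inequalities shows that the metrics with $m<1$ are all strongly equivalent.
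The constants telescope, so \eqref{eq:CMO} in fact holds for all $m\le m'<1$.
They also raised the question of strong equivalence with $d_U$.
This was settled by Bauer, Bjerkevik, and Fluhr~\cite{BBF}, who extended the bounds $d_I\le d_{FD}\le 3d_I$ of~\cite{BMW} to the tight inequalities
\begin{equation}\label{eq:BBF}
d_I\le d_{FD}\le d_{FC}\le d_U\le 5d_I,\qquad d_{FC}\le 3d_I
\end{equation}
for connected Reeb graphs.
The best known comparison is therefore $(1-m)d_I^m\le d_U\le 5d_I^m$.
It determines $d_I^m$ only up to a factor of $5/(1-m)$, and it gives no upper bound on $d_I^1$.

A second line of work concerns intrinsic metrics, which measure the shortest continuous deformation of one graph into another.
Carri\`ere and Oudot~\cite{CO} introduced these for Reeb graphs and compared several of them up to constant factors.
Exact identifications are known for merge trees~\cite{GMOTWW,BG} and for rectangle-decomposable persistence modules~\cite{AN}.
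We know of no identification of the intrinsic metric of $d_I^m$ on Reeb graphs, even for $m=0$.

In this paper, we give an equivalence theorem which is uniform over the closed range $m\in[0,1]$ and optimal at every slope.
It compares $d_I^m$ with a new distance $d_U^m$, up to a factor of $5$.
We show that $d_U^m$ is precisely the intrinsic metric of $d_I^m$, and we construct its geodesics.
We also replace \eqref{eq:CMO} by a complete description of the functions $m\mapsto d_I^m(G,H)$, and we show that the factor $5/(1-m)$ cannot be improved as long as one compares with $d_U$ itself.
Our proof of the upper bound $5$ uses a construction from~\cite{BBF}.
The main new work lies in the geodesics, the computation of lengths, the description of the dependence on $m$, and optimality for $m>0$.

\subparagraph{Outline}
Section~\ref{sec:overview} contains the background and the statements of our results.
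In Section~\ref{sec:equiv} we rephrase truncation as a numerical condition on an ordinary interleaving.
Section~\ref{sec:couplings} proves the uniform equivalence and stability, and Section~\ref{sec:geodesics} identifies the intrinsic metric.
The dependence on $m$ is treated in Section~\ref{sec:profile}, and the extremal examples are in Section~\ref{sec:sharp}.
We close with some open questions in Section~\ref{sec:conclusion}.

\section{Overview of results}\label{sec:overview}

Here we fix notation and state the theorems; their proofs occupy the later sections.

\subsection{Background: Reeb graphs, smoothing, and truncation}

A \emph{Reeb graph} $(G,f)$ is a nonempty finite multigraph with a continuous height function $f\colon G\to\R$ that is linear and nonconstant on each edge.
We usually write $G$ and $H$ for $(G,f)$ and $(H,h)$.
Morphisms are height preserving continuous maps, and we identify isomorphic graphs.
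Metrics may take the value $\infty$.
An \emph{up-path} is a path along which the height does not decrease, and a \emph{local maximum} is a vertex with no upward edge.
Down-paths and local minima are defined symmetrically.
We write $[s\pm\e]=[s-\e,s+\e]$.

If $f$ is a piecewise linear (PL) function on a compact polyhedron $\X$, collapsing each component of each level set to a point gives a Reeb graph $R(\X,f)$~\cite{dSMP}.
The \emph{smoothing} $S_\e G$ is the Reeb graph of $(x,t)\mapsto f(x)+t$ on $G\times[-\e,\e]$, and $q$ denotes its quotient map.
There are natural morphisms $\eta\colon S_\e G\to S_{\e'}G$ for $\e\le\e'$, and natural isomorphisms $S_0G\cong G$ and $S_\e S_\e G\cong S_{2\e}G$.
An \emph{$\e$-interleaving} is a pair of morphisms $\phi\colon G\to S_\e H$ and $\psi\colon H\to S_\e G$ with $S_\e[\psi]\circ\phi=\eta$ and $S_\e[\phi]\circ\psi=\eta$.

The \emph{truncated smoothing} $S_\e^\tau G\subseteq S_\e G$ consists of the points from which one can both ascend by $\tau$ and descend by $\tau$ monotonically.
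For $0\le\tau\le\e$, it is shown in~\cite[Sec.~4.2]{CMO} that
\begin{equation}\label{eq:trunc}
S_\e^\tau G=q\bigl(G\times[\tau-\e,\e-\tau]\bigr).
\end{equation}
For $m\in[0,1]$, the functors $S_\e^{m\e}$ form a flow $S^m$.
Its action on morphisms, its structure maps, and its composition isomorphisms are all induced from those of ordinary smoothing by the inclusions $S_\e^{m\e}G\subseteq S_\e G$~\cite[Secs.~6--8]{CMO}.
The \emph{truncated interleaving distance} $d_I^m(G,H)$ is the infimum of the $\e$ admitting an $\e$-interleaving with respect to $S^m$, and $d_I^0=d_I$.

For a metric $d$, the \emph{intrinsic metric} $\widehat d(G,H)$ is the infimum of the $d$-lengths of $d$-continuous paths of Reeb graphs from $G$ to $H$.
Equivalently, it is the infimum of the $L$ for which there is such a path that is defined on $[0,L]$ and $1$-Lipschitz.
We call $d$ \emph{geodesic} if any two graphs at finite distance are joined by a path of length $d(G,H)$.

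Throughout, when $m=1$ we read $b/(1-m)$ as $0$ if $b=0$ and as $\infty$ if $b>0$.

\subsection{Truncated universal distance}

For a relation $Z\subseteq G\times H$, we denote its fibers by $Z(x)\subseteq H$ and $Z\inv(y)\subseteq G$, and we set $Z(P)=\bigcup_{x\in P}Z(x)$.

\begin{definition}\label{def:coupling}
A \emph{coupling} of $(G,f)$ and $(H,h)$ is a closed set $Z\subseteq G\times H$ all of whose fibers $Z(x)$ and $Z\inv(y)$ are nonempty and connected.
Its \emph{width} is the maximum of $|f(x)-h(y)|$ over $Z$.
Its \emph{slack at $x\in G$} is $\min_{y\in Z(x)}|f(x)-h(y)|$, and similarly at $y\in H$.
Its \emph{slack} is the supremum of these numbers over all points of $G$ and $H$.
For $m\in[0,1]$, the \emph{truncated universal distance} is
\[
d_U^m(G,H)=\inf_Z c_m(Z),\qquad\text{where}\quad c_m(Z)=\max\Bigl\{\wdth(Z),\frac{\slack(Z)}{1-m}\Bigr\}.
\]
\end{definition}

In a coupling of cost $\delta$, all partners of a point are within height $\delta$ of it, and at least one is within $(1-m)\delta$.
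We will see that $d_U^0=d_U$.
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $m\in[0,1]$.
\begin{enumerate}
\item[(a)] $d_U^m$ is a metric, and $d_I^m\le d_U^m\le 5\,d_I^m$.
\item[(b)] Neither constant in (a) can be improved, for any $m$.
\item[(c)] $d_U^m$ is geodesic, and $\widehat{d_I^m}=d_U^m$.
\end{enumerate}
\end{theorem}

Passing to intrinsic metrics preserves inequalities, so every metric between $d_I^m$ and $d_U^m$ has intrinsic metric $d_U^m$.
Together with \eqref{eq:BBF}, the case $m=0$ gives the following.

\begin{corollary}
On connected Reeb graphs, $\widehat{d_I}=\widehat{d_{FD}}=\widehat{d_{FC}}=d_U$.
\end{corollary}

\subsection{How does the distance depend on the slope?}

If $d_I(G,H)=\infty$, then $d_I^m(G,H)=\infty$ for all $m$.
The remaining case has a complete answer.

\begin{theorem}\label{thm:profile}
If $d_I(G,H)<\infty$, there are finitely many pairs of real numbers $0\le b_i\le a_i$ such that
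\begin{equation}\label{eq:profile}
d_I^m(G,H)=\min_{1\le i\le n}\ \max\Bigl\{a_i,\frac{b_i}{1-m}\Bigr\}\qquad\text{for all }m\in[0,1].
\end{equation}
Conversely, for every nonempty finite list of such pairs, there are trees $G$ and $H$ satisfying \eqref{eq:profile}.
\end{theorem}

\begin{corollary}
Let $0\le m_1<\dots<m_k<1$ and $D_1,\dots,D_k\in[0,\infty)$.
There are Reeb graphs with $d_I^{m_j}(G,H)=D_j$ for all $j$ if and only if
\[
D_j\le D_{j+1}\le\frac{1-m_j}{1-m_{j+1}}\,D_j\qquad\text{for all }j<k.
\]
\end{corollary}
\begin{proof}
The right side of \eqref{eq:profile} is nondecreasing in $m$, and its product with $1-m$ is nonincreasing on $[0,1)$.
For the converse, take $a_j=D_j$ and $b_j=(1-m_j)D_j$.
At $m=m_l$ the $l$th term equals $D_l$.
The terms with $j>l$ are no smaller since $a_j\ge a_l$, and those with $j<l$ are no smaller since $b_j\ge b_l$.
\end{proof}

Theorem~\ref{thm:profile} also describes the endpoint.
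We always have $d_I^1(G,H)=\lim_{m\to1}d_I^m(G,H)$, and if this is finite then $d_I^m(G,H)$ is constant for $m$ near $1$.
For $N\ge1$, the pairs $(1,1)$ and $(N,0)$ give trees with $d_I=1$ and $d_I^1=N$.
So $d_I^1$ is not strongly equivalent to $d_I$ even where it is finite.

\subsection{Properties of the metrics}

For $0<m<1$, the distance $d_I^m$ is stable only up to a constant~\cite[Sec.~2.4]{CMO}.
The loss turns out to occur at the local extrema alone.

\begin{definition}
Let $f,g$ be PL functions on a compact polyhedron $\X$.
An \emph{extremal contour} is the preimage in $\X$ of a local extremum of $R(\X,f)$ or of $R(\X,g)$.
Put
\[
\kappa(f,g)=\max_{C}\ \min_{p\in C}|f(p)-g(p)|,
\qquad
\Delta_m(f,g)=\max\Bigl\{\|f-g\|_\infty,\frac{\kappa(f,g)}{1-m}\Bigr\},
\]
where $C$ ranges over the extremal contours.
A distance $d$ is \emph{$m$-stable} if $d(R(\X,f),R(\X,g))\le\Delta_m(f,g)$ for all such $\X$, $f$, and $g$.
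\end{definition}

\begin{theorem}\label{thm:stable}
For every $m\in[0,1]$, both $d_I^m$ and $d_U^m$ are $m$-stable, and $d_U^m$ is the largest $m$-stable distance.
\end{theorem}

Since $\kappa(f,g)\le\|f-g\|_\infty$, being $0$-stable is ordinary stability.
Hence $d_U^0$ is the universal distance $d_U$ of~\cite{BLM}.
Finally, we determine the optimal constants between $d_I^m$ and the untruncated metrics.

\begin{theorem}\label{thm:sharp}
Consider connected Reeb graphs.
For every $m\in[0,1]$, the constants in
\[
d_U\le5d_I^m,\qquad d_{FD}\le 3d_I^m,\qquad d_{FC}\le 3d_I^m
\]
are optimal.
For every $m\in[0,1)$ and $d\in\{d_U,d_{FD},d_{FC}\}$, so is the constant in $d_I^m\le\frac1{1-m}d$.
\end{theorem}

\section{An equivalent definition of truncated interleavings}\label{sec:equiv}

We use the following standard fact throughout, often without comment.

\begin{lemma}\label{lem:connected}
Let $p\colon A\to B$ be a continuous surjection of compact metric spaces with connected fibers.
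If $P\subseteq B$ is compact and connected, so is $p\inv(P)$.
In particular, if $Z\subseteq G\times H$ is closed and every $Z(x)$ is nonempty and connected, then $Z(P)$ is compact and connected whenever $P$ is.
\end{lemma}
\begin{proof}
If $p\inv(P)$ were split into two nonempty disjoint closed sets, each would be a union of fibers, and their images would split $P$.
For the second claim, apply the first to the projection $Z\to G$.
\end{proof}

The points of $S_\e H$ at height $s$ correspond to the components of $h\inv[s\pm\e]$, with the component of $y$ corresponding to $q(y,s-h(y))$.
As in~\cite{BBF}, we may thus view a morphism $\phi\colon G\to S_\e H$ as assigning to each $x\in G$ a component $\Phi(x)$ of $h\inv[f(x)\pm\e]$.
Likewise, $\psi$ gives sets $\Psi(y)\subseteq G$.
Let $C(x)$ be the component of $x$ in $f\inv[f(x)\pm2\e]$, which is the set assigned by $\eta\colon G\to S_{2\e}G$, and define $C(y)\subseteq H$ similarly.
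The relations $\Phi$, $\Psi$, and $C$ are closed, because the morphisms and $q$ are continuous.

The point $S_\e[\psi](\phi(x))$ is the component of $f\inv[f(x)\pm2\e]$ containing the connected set $\Psi(\Phi(x))$.
So $(\phi,\psi)$ is an interleaving if and only if
\begin{equation}\label{eq:interleaving}
\Psi(\Phi(x))\subseteq C(x)\quad\text{and}\quad\Phi(\Psi(y))\subseteq C(y)\qquad\text{for all }x\in G,\ y\in H.
\end{equation}
Each inclusion holds as soon as its two sides intersect.
We define the \emph{slack} of an interleaving as in Definition~\ref{def:coupling}, with $\Phi(x)$ and $\Psi(y)$ in place of the fibers.

\begin{lemma}\label{lem:slackdef}
For $m\in[0,1]$, the distance $d_I^m(G,H)$ is the infimum of the $\e$ for which there is an ordinary $\e$-interleaving of slack at most $(1-m)\e$.
\end{lemma}
\begin{proof}
All maps of the flow $S^m$ are induced from those of ordinary smoothing.
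An $\e$-interleaving with respect to $S^m$ is therefore the same as an ordinary one with images in $S_\e^{m\e}H$ and $S_\e^{m\e}G$.
By \eqref{eq:trunc}, we have $\phi(x)\in S_\e^{m\e}H$ exactly when some $y\in\Phi(x)$ has $|f(x)-h(y)|\le(1-m)\e$.
The same holds for $\psi$.
\end{proof}

In particular, $d_I^m$ is nondecreasing in $m\in[0,1]$.
The next two lemmas describe how interleavings treat extrema.

\begin{lemma}\label{lem:extremal}
If an interleaving has positive slack, then the slack is attained at a local extremum.
It equals $|f(v)-h(w)|$ for some vertices $v\in G$ and $w\in H$.
\end{lemma}
\begin{proof}
Suppose the slack at $x\in G$ is positive.
By symmetry, assume that the interval $h(\Phi(x))$ lies below $f(x)$.
Then $\Phi(x)$ does not reach the level $f(x)+\e$, so it is a component of $\{h\ge f(x)-\e\}$.
Take an up-path $P$ from $x$ to a local maximum $v$.
The set $\Phi(P)$ is connected and lies in $\{h\ge f(x)-\e\}$, so $\Phi(v)\subseteq\Phi(x)$.
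Hence the slack at $v$ is $f(v)-\max h(\Phi(v))$, and this is at least the slack at $x$.
The set $\Phi(v)$ is again a component of a superlevel set, so its maximum is attained at a vertex.
As there are finitely many local extrema, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:peak}
Fix an $\e$-interleaving, and let $v\in G$ be a highest point of its component of $\{f\ge f(v)-2\e\}$.
Then no up-path starting in $\Phi(v)$ rises above height $f(v)+\e$.
\end{lemma}
\begin{proof}
Let $P$ be an up-path starting in $\Phi(v)$.
By \eqref{eq:interleaving}, $C(v)\cup\Psi(P)$ is a connected subset of $\{f\ge f(v)-2\e\}$.
So $f\le f(v)$ on $\Psi(P)$, and thus $h\le f(v)+\e$ on $P$.
\end{proof}

\section{Couplings and their properties}\label{sec:couplings}

\subsection{The uniform equivalence}

The following two propositions prove Theorem~\ref{thm:main}(a).

\begin{proposition}\label{prop:metric}
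The infimum defining $d_U^m$ is attained whenever it is finite, and $d_U^m$ is a metric.
\end{proposition}
\begin{proof}
Let $c_m(Z_n)\to\delta=d_U^m(G,H)<\infty$.
After passing to a subsequence, the $Z_n$ converge in the Hausdorff metric to a closed set $Z$, on which $|f-h|\le\delta$.
For $x\in G$, choose $y_n\in Z_n(x)$ with $|f(x)-h(y_n)|\le(1-m)c_m(Z_n)$.
Any accumulation point $y$ lies in $Z(x)$ and has $|f(x)-h(y)|\le(1-m)\delta$.

To see that $Z(x)$ is connected, let $y,y'\in Z(x)$.
Choose $(x_n,y_n)$ and $(x_n',y_n')$ in $Z_n$ converging to $(x,y)$ and $(x,y')$, and compact connected sets $P_n\ni x_n,x_n'$ shrinking to $x$.
A subsequence of the compact connected sets $Z_n(P_n)$ has a Hausdorff limit.
This limit is a connected subset of $Z(x)$ containing $y$ and $y'$.
The fibers over $H$ are handled in the same way, so $Z$ is a coupling of cost at most $\delta$.

Level sets of Reeb graphs are finite, so the couplings of width $0$ are exactly the graphs of isomorphisms.
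Symmetry is clear.
The composite of two couplings is a coupling by Lemma~\ref{lem:connected}, and both width and slack are subadditive under composition.
This gives the triangle inequality.
\end{proof}

\begin{proposition}\label{prop:five}
A coupling $Z$ of width at most $\e$ induces an $\e$-interleaving with $Z(x)\subseteq\Phi(x)$ and $Z\inv(y)\subseteq\Psi(y)$.
Conversely, an $\e$-interleaving induces a coupling $Z$ of width at most $5\e$ with $\Phi(x)\subseteq Z(x)$ and $\Psi(y)\subseteq Z\inv(y)$.
Consequently, $d_I^m\le d_U^m\le5d_I^m$.
\end{proposition}
\begin{proof}
Given $Z$, the map $(x,y)\mapsto q(y,f(x)-h(y))$ from $Z$ to $S_\e H$ is continuous, and it is constant on the fibers of the quotient map $Z\to G$.
It induces a morphism $\phi$ with $Z(x)\subseteq\Phi(x)$, and we obtain $\psi$ symmetrically.
Since $x\in\Psi(\Phi(x))$ and $y\in\Phi(\Psi(y))$, these form an interleaving.

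For the converse we follow the construction of Bauer, Bjerkevik, and Fluhr~\cite[Sec.~3]{BBF}, and set
\[
Z=\bigcup_{x\in G}C(x)\times\Phi(C(x))\ \cup\ \bigcup_{y\in H}\Psi(C(y))\times C(y).
\]
This is a union of two composites of closed relations on compact spaces, so it is closed.
It satisfies the stated inclusions.
Heights on a set $C(\cdot)$ differ by at most $4\e$, so $|f-h|\le5\e$ on $Z$.

The fiber $Z(p)$ is a union of connected sets of two kinds.
Those of the form $\Phi(C(x))$ with $p\in C(x)$ contain $\Phi(p)$.
For one of the form $C(y)$, there is $y'\in C(y)$ with $p\in\Psi(y')$.
Then $C(y')$ also lies in $Z(p)$, meets $C(y)$, and contains $\Phi(p)$ by \eqref{eq:interleaving}.
So $Z(p)$ is connected, and by symmetry $Z$ is a coupling.

By the inclusions, neither construction increases the slack.
The inequalities now follow from Lemma~\ref{lem:slackdef}.
\end{proof}

\subsection{Maximal couplings}

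Fix $\delta>0$ and let $W=\{(x,y)\in G\times H:|f(x)-h(y)|\le\delta\}$.
A coupling is \emph{$\delta$-maximal} if it is maximal under inclusion among the couplings contained in $W$.
Enlarging a coupling never increases its slack, and we will see that the maximal ones are well behaved.

We first give $W$ a cell structure.
Let $\Gamma\subset\R$ be the discrete set of all vertex heights of $G$ and $H$ together with their translates by $\delta\mathbb Z$, and subdivide both graphs at the levels in $\Gamma$.
Since $\Gamma+\delta=\Gamma$, a line $f-h=\pm\delta$ which meets the interior of a product of two edges is a diagonal of that rectangle.
After cutting along these diagonals, $W$ is a finite complex of convex cells.
Each projection maps every open cell onto a vertex or an open edge.

\begin{lemma}\label{lem:PL}
Every coupling in $W$ is contained in a $\delta$-maximal one, and every $\delta$-maximal coupling is a subcomplex of $W$.
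\end{lemma}
\begin{proof}
There are finitely many subcomplexes.
So it suffices to show that, for a coupling $Z\subseteq W$, the union $Z'$ of the closed cells whose relative interiors meet $Z$ is a coupling.
Let $c$ be such a cell, and let $x\in G$ have $c(x)\neq\emptyset$.
We show that the convex slice $c(x)$ is connected to $Z(x)$ inside $Z'(x)$; the fibers over $H$ are symmetric.

If $c$ projects to a vertex of $G$, then $c(x)$ meets $Z(x)$.
Otherwise $c$ projects onto a closed edge $e\ni x$, with interior $e^\circ$.
The set $Z_e=Z\cap(e^\circ\times H)$ is an increasing union of connected sets by Lemma~\ref{lem:connected}, so it is connected.
Let $\mathcal C$ be the family of closed cells whose relative interiors meet $Z_e$.
It contains $c$ and covers $Z_e$, so any two of its cells are linked by a chain in $\mathcal C$ in which consecutive cells meet over $e^\circ$.
Two cells meeting over $e^\circ$ share a closed cell that projects onto $e$, so their slices at $x$ meet.
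Thus $\bigcup_{c'\in\mathcal C}c'(x)$ is connected.
It meets $Z(x)$, because the closure of $Z_e$ lies in $Z\cap\bigcup\mathcal C$ and projects onto $e$.
\end{proof}

We use maximality through the following observation.
Let $Z$ be $\delta$-maximal and let $Q\subseteq W$ be closed.
Suppose that every point of $Q$ is joined to $Z$ by a connected subset of $Q$ with constant first coordinate, and also by one with constant second coordinate.
Then $Z\cup Q$ is a coupling, and so $Q\subseteq Z$.

\begin{lemma}\label{lem:product}
Let $Z$ be $\delta$-maximal, and let $\alpha,\beta\ge0$ with $\alpha+\beta\le\delta$.
For any $s\in\R$, every component of $Z\cap(f\inv[s\pm\alpha]\times h\inv[s\pm\beta])$ is a product $A\times B$.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be the projections of a component $K$.
They are compact and connected, and the observation applies to $Q=A\times B\subseteq W$.
So $A\times B$ is a connected subset of the given intersection.
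It contains $K$, and hence equals $K$.
\end{proof}

\begin{lemma}\label{lem:staircase}
If a $\delta$-maximal coupling $Z$ has slack at most $\rho$ at all local extrema of $G$ and $H$, then $\slack(Z)\le\rho$.
\end{lemma}
\begin{proof}
Suppose not.
By symmetry, and since $h(Z(x))$ is an interval, we may assume that $h<f(x)-\rho$ on $Z(x)$ for some $x\in G$.
Choose an up-path from $x$ to a local maximum $v$, and a point $y^*\in Z(v)$ with $h(y^*)\ge f(v)-\rho\ge f(x)-\rho$.

By Lemma~\ref{lem:PL}, the fibers of $Z$ are path connected, and over each edge of the subdivided graph $G$ there is a segment in $Z$ projecting homeomorphically onto that edge.
So there is a path $(p(t),y(t))$ in $Z$, ending at $(v,y^*)$, such that $p$ is an up-path with $p(0)=x$.
Let $T$ be the first time at which $h(y(T))=f(x)-\rho$, and set
\[
Q=\{(p(t),y(t')):0\le t\le t'\le T\}.
\]
For $t\le t'\le T$ we have $h(y(t'))\le f(x)\le f(p(t))\le f(p(t'))\le h(y(t'))+\delta$, so $Q\subseteq W$.
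Decreasing $t'$ to $t$, or increasing $t$ to $t'$, joins a point of $Q$ to $Z$ with one coordinate fixed.
Hence $Q\subseteq Z$.
But then $y(T)\in Z(x)$, which is a contradiction.
\end{proof}

\subsection{Stability and universality}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $f,g$ be PL functions on $\X$; we may assume that $\delta=\|f-g\|_\infty>0$.
The image of $\X$ in $R(\X,f)\times R(\X,g)$ is a coupling, since each of its fibers is the image of a level set component.
It has width $\delta$, and slack at most $\kappa(f,g)$ at all local extrema.
By Lemmas~\ref{lem:PL} and~\ref{lem:staircase}, it lies in a coupling of cost at most $\Delta_m(f,g)$.
So $d_U^m$ is $m$-stable, and so is $d_I^m\le d_U^m$.

Now let $d$ be $m$-stable and let $Z$ be a coupling of $G$ and $H$.
Without increasing its cost, we may assume that $Z$ is a polyhedron: use Lemma~\ref{lem:PL} if its width is positive, and otherwise $Z$ is the graph of an isomorphism.
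Viewed as PL functions on $Z$, the heights $f$ and $h$ have Reeb graphs $G$ and $H$, and $\kappa(f,h)\le\slack(Z)$.
Thus $d(G,H)\le c_m(Z)$, and so $d\le d_U^m$.
\end{proof}

\begin{remark}
In~\cite{BBF}, $d_U$ is defined using functions on arbitrary spaces $\X$ with Reeb quotient maps $q_G,q_H$.
This gives the same distance, because the closure of the image of $\X$ in $G\times H$ is a coupling.
Indeed, its fiber over $x$ is the nested intersection of the compact connected sets $\overline{q_H(q_G\inv(N))}$, where $N$ runs through small connected open neighborhoods of $x$.
\end{remark}

\section{Geodesics and lengths of paths}\label{sec:geodesics}

In this section we prove Theorem~\ref{thm:main}(c).
We first construct geodesics for $d_U^m$, which gives $\widehat{d_I^m}\le d_U^m$ because $d_I^m\le d_U^m$.
We then prove the reverse inequality.

\subsection{Constructing geodesics}

For $m=0$, one can interpolate linearly between $f$ and $h$ on a coupling, as with the straight line homotopies of~\cite{BLM}.
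For $m>0$ this can move the local extrema too quickly.
We instead thicken the coupling and then truncate, in analogy with \eqref{eq:trunc}.

Suppose $0<d_U^m(G,H)<\infty$.
Rescale the heights so that this distance is $1$, and put $r=1-m$.
By Proposition~\ref{prop:metric} and Lemma~\ref{lem:PL}, there is a $1$-maximal coupling $Z$ of slack at most $r$, and it is a compact polyhedron.
We regard $f$ and $h$ as functions on $Z$.
For $t\in[0,1]$, $z\in Z$, and $\rho\in\{r,1\}$, define
\[
J_t^\rho(z)=[f(z)\pm\rho t]\cap[h(z)\pm\rho(1-t)].
\]
This interval is nonempty exactly when $|f(z)-h(z)|\le\rho$, a condition independent of $t$.
In that case its endpoints are $\rho$-Lipschitz functions of $t$.

Let $X_t^\rho=\{(z,s):s\in J_t^\rho(z)\}$, which is a compact polyhedron.
Let $M_t$ be the Reeb graph of the function $s$ on $X_t^1$, and let
\[
G_t\subseteq M_t\quad\text{be the image of}\quad X_t^r\subseteq X_t^1.
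\]
The set $G_t$ is nonempty and compact with finitely many components, so it is a Reeb graph.
Since $J_0^1(z)=\{f(z)\}$, we have $M_0=G$.
The bound on the slack then gives $G_0=G$, and likewise $G_1=H$.

The key point is that this truncation does not break any connections.

\begin{lemma}\label{lem:convex}
Every arc in $M_t$ whose endpoints lie in $G_t$ is contained in $G_t$.
\end{lemma}
\begin{proof}
Write $J_t^1=[l,u]$, where $l=\max\{f-t,\,h-(1-t)\}$ and $u=\min\{f+t,\,h+(1-t)\}$.
A point of $M_t$ is a pair $(K,s)$, where $K$ is a component of $\{l\le s\le u\}\subseteq Z$.
By Lemma~\ref{lem:product}, $K$ is a product.
Hence $(K,s)\in G_t$ if and only if $f(K)$ meets $[s\pm rt]$ and $h(K)$ meets $[s\pm r(1-t)]$.
Since $f(K)$ and $h(K)$ are intervals, $M_t\setminus G_t$ is the union of
\[
U=\{(K,s):\max f(K)<s-rt\}
\]
and three more sets, obtained from $U$ by reversing heights or exchanging $(f,t)$ with $(h,1-t)$.
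By symmetry, it is enough to show that an arc with endpoints outside $U$ avoids $U$.
Fix $(K,s)\in U$.

\emph{We have $l<s$ on $K$.}
Clearly $f-t<s$ on $K$, so otherwise some $(x,y)\in K$ has $h(y)=s+1-t$.
On the path connected fiber $Z\inv(y)$ we have $f\ge h(y)-1=s-t$.
By the bound on the slack, this fiber contains a point at which
\[
f\ge h(y)-r=s-rt+(1-r)(1-t)\ge s-rt.
\]
Walk in the fiber from $x$ toward that point, and stop when $f$ first equals $s-rt$.
Along the way $f\in[s\pm t]$, so the walk stays in $K$.
This contradicts $(K,s)\in U$.
It follows that $K$ is a component of $\{u\ge s\}$.

\emph{Every up-path from $(K,s)$ stays in $U$.}
The preimage of such a path in $X_t^1$ is connected.
Its projection to $Z$ contains $K$ and lies in $\{u\ge s\}$, so it equals $K$.
Each point $(K',s')$ of the path therefore has $K'\subseteq K$ and $s'\ge s$, and belongs to $U$.

\emph{There is at most one downward direction at $(K,s)$.}
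For $s'<s$, let $K_{s'}$ be the component of $\{u\ge s'\}$ containing $K$.
As $s'$ increases to $s$, these compact connected sets decrease to $K$.
Since $\max_K l<s$, we have $l<s'$ on $K_{s'}$ for all $s'$ close enough to $s$.
For such $s'$, the pair $(K_{s'},s')$ is a point of $M_t$.
The preimage of any down-path from $(K,s)$ to height $s'$ projects to a connected subset of $\{u\ge s'\}$ containing $K$, and hence into $K_{s'}$.
So all these paths end at $(K_{s'},s')$, which proves the claim.

Now suppose that an arc with endpoints outside $U$ passes through a point of $U$.
At least one of its two directions there is upward.
Follow the arc in that direction for as long as it ascends.
We remain in $U$, and we stop either at an endpoint of the arc or at a point with two downward directions.
Both are impossible.
\end{proof}

\begin{proposition}\label{prop:geodesic}
For all $t,t'\in[0,1]$, we have $d_U^m(G_t,G_{t'})\le|t-t'|$.
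Hence $d_U^m$ is geodesic.
\end{proposition}
\begin{proof}
Consider the compact set
\[
Y=\{(z,s,s'): s\in J_t^1(z),\ s'\in J_{t'}^1(z),\ |s-s'|\le|t-t'|\}.
\]
The endpoints of $J_t^1(z)$ are $1$-Lipschitz in $t$, so the projections of $Y$ to $X_t^1$ and $X_{t'}^1$ have nonempty intervals as fibers.
By Lemma~\ref{lem:connected}, the maps from $Y$ to $M_t$ and $M_{t'}$ have nonempty connected fibers.
The image $Y'$ of $Y$ in $M_t\times M_{t'}$ is therefore a coupling of width at most $|t-t'|$.

We claim that $Y'\cap(G_t\times G_{t'})$ is a coupling of slack at most $r|t-t'|$.
A point of $G_t$ is represented by some $(z,s)$ with $s\in J_t^r(z)$, and there is $s'\in J_{t'}^r(z)$ with $|s-s'|\le r|t-t'|$.
So the fibers over $G_t$ are nonempty and satisfy the slack bound.
Each fiber of $Y'$ is a compact connected subset of a finite graph, and so is arcwise connected.
By Lemma~\ref{lem:convex}, it remains connected when intersected with $G_{t'}$.
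The fibers over $G_{t'}$ are symmetric.
This proves the claim, and the resulting coupling has cost at most $|t-t'|$.
\end{proof}

\subsection{Lengths of paths}

Rescaling the examples of Section~\ref{sec:sharp} shows that $d_I^m$ and $d_U^m$ differ at arbitrarily small distances.
They do agree on nearby graphs of the same combinatorial type, and this will be enough.
Call a vertex \emph{regular} if it has exactly one upward and one downward edge.
Suppressing regular vertices does not change a Reeb graph up to isomorphism.

\begin{lemma}\label{lem:local}
Let $f$ and $g$ be height functions on the same graph $G$ which induce the same total preorder on its vertices, none of which is regular.
Let $\theta>0$.
Suppose that $\|f-g\|_\infty\le\theta$, and that for each function distinct vertex heights differ by at least $10\theta$.
If $d_I^m((G,f),(G,g))<\theta$, then
\[
d_I^m((G,f),(G,g))=d_U^m((G,f),(G,g))=\Delta_m(f,g).
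\]
\end{lemma}
\begin{proof}
We know that $d_I^m\le d_U^m\le\Delta_m(f,g)$.
Take an $\e$-interleaving with $\e\le\theta$ and slack $\sigma$.
By Lemma~\ref{lem:slackdef}, it suffices to show that $|f(v)-g(v)|$ is at most $\e$ at every vertex $v$, and at most $\sigma$ at every local extremum.

For a compact interval $I$, write $I^\e$ for its closed $\e$-neighborhood.
For $I\subseteq J$, let $n_f(I,J)$ be the number of components of $f\inv(J)$ which meet $f\inv(I)$.
Then
\begin{equation}\label{eq:rank}
n_f(I,J^\e)\le n_g(I^\e,J)\qquad\text{whenever }I^\e\subseteq J,
\end{equation}
and the same holds with $f$ and $g$ exchanged.
Indeed, if $x,x'\in f\inv(I)$ and the sets $\Phi(x),\Phi(x')$ lie in one component $B$ of $g\inv(J)$, then $C(x)\cup\Psi(B)\cup C(x')$ connects $x$ to $x'$ in $f\inv(J^\e)$.

Fix a vertex $v$.
Reversing heights if necessary, assume that $v$ does not have exactly one upward edge.
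Exchanging $f$ and $g$ if necessary, assume that $a=f(v)\le b=g(v)$.
Let $V$ be the level set through $v$, and let $E$ be the set of edges meeting the levels just above it.
Let $\iota\colon E\to V$ send an edge to its point on the level of $v$.
These data depend only on the preorder, and $\iota$ is not a bijection.
For an interval $J\subset(a-10\theta,a+10\theta)$, the components of $f\inv(J)$ are indexed by $V$ if $a\in J$, and by $E$ if $J$ lies above $a$.
Inclusions of intervals induce the identity or $\iota$.
The same is true for $g$, with $b$ in place of $a$.

Suppose that $b-\e>a$, and put $c=a+3\theta$.
Applying \eqref{eq:rank} to $I=\{c\}$ and $J=[b,c+\e]$ gives $|E|\le|\iota(E)|$.
Applying it with $f$ and $g$ exchanged to $I=[b,c]$ and $J=[a,c+\e]$ gives $|V|\le|\iota(E)|$.
So $\iota$ is a bijection, a contradiction.
Hence $b-a\le\e$.

Finally, let $v$ be a local extremum.
By symmetry, assume that it is a local maximum and that $a=f(v)\le b=g(v)$.
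A point of $\Psi(v)$ with $f>a$ would have $f\le a+2\theta$, so it would lie on an edge rising to height at least $a+10\theta>b+\e$.
This is excluded by Lemma~\ref{lem:peak}, applied to $v$ in $(G,g)$.
So $f\le a$ on $\Psi(v)$, and $\sigma\ge b-a$.
\end{proof}

\begin{proposition}
We have $d_U^m\le\widehat{d_I^m}$.
\end{proposition}
\begin{proof}
Fix a finite multigraph, a total preorder on its vertices, a rational $\theta>0$, and a rational number $c_v$ for each vertex $v$.
Consider the class of Reeb graphs given by the height functions $f$ on this graph which induce this preorder, have no regular vertex, have distinct vertex heights at least $10\theta$ apart, and satisfy $|f(v)-c_v|\le\theta/2$ for all $v$.
There are countably many such classes, and every Reeb graph belongs to at least one.
By Lemma~\ref{lem:local}, two members of a class with $d_I^m<\theta$ have $d_U^m=d_I^m$.

Let $\gamma$ be a path from $G$ to $H$ which is defined on $[0,L]$ and $1$-Lipschitz for $d_I^m$.
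Put $F(t)=d_U^m(G,\gamma(t))$.
By Proposition~\ref{prop:five}, $F$ is $5$-Lipschitz, so it is differentiable almost everywhere and $F(L)=\int_0^LF'$.

A subset of $\R$ has only countably many isolated points.
So for all but countably many $t$, there is a sequence $t_n\to t$ with $t_n\ne t$ such that $\gamma(t)$ and all the $\gamma(t_n)$ lie in one class.
For large $n$,
\[
|F(t_n)-F(t)|\le d_U^m(\gamma(t_n),\gamma(t))=d_I^m(\gamma(t_n),\gamma(t))\le|t_n-t|.
\]
Thus $|F'|\le1$ almost everywhere, and $d_U^m(G,H)=F(L)\le L$.
\end{proof}

Together with Proposition~\ref{prop:geodesic}, this proves Theorem~\ref{thm:main}(c).

\section{Full proof of the dependence on the slope}\label{sec:profile}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
\textbf{The formula.}
Let $B$ be the finite set consisting of $0$ and all numbers $|f(v)-h(w)|$, for vertices $v\in G$ and $w\in H$.
By Lemma~\ref{lem:extremal}, the slack of every interleaving lies in $B$.
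For $b\in B$, let $E_b$ be the set of $\e$ admitting an $\e$-interleaving of slack at most $b$.
This set is closed upward, because composing with $\eta$ only enlarges the sets $\Phi(x)$ and $\Psi(y)$.
By Lemma~\ref{lem:slackdef},
\[
d_I^m(G,H)=\inf\bigcup_{b\in B}\{\e\in E_b:(1-m)\e\ge b\}=\min_{b\in B}\ \max\Bigl\{\inf E_b,\frac b{1-m}\Bigr\}.
\]
Discard the $b$ with $E_b=\emptyset$; at least one remains because $d_I(G,H)<\infty$.
The pairs $(\max\{\inf E_b,b\},\,b)$ then give \eqref{eq:profile}.

\medskip\noindent\textbf{The converse.}
Let pairs $(a_i,b_i)$, $1\le i\le n$, be given.
Rescale so that all $a_i\le1$, and choose $j$ with $b_j$ minimal.
For $u\in\{0,1\}^n$, let $T_u$ consist of a monotone trunk spanning the heights $[0,20n+20]$, with $n$ upward branches.
The $i$th branch is an edge leaving the trunk at height $20i+u_ia_i$ and ending in a leaf at height $20i+10+u_ib_i$.
Form $G$ by gluing together, at their lowest points, the $T_u$ with $\sum u_i$ even.
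Form $H$ in the same way from those with $\sum u_i$ odd, and then raise the top of each trunk of $H$ by $b_j$.

For each $i$, flipping the $i$th coordinate identifies the underlying trees of $G$ and $H$.
Under this identification, heights differ by at most $a_i$ everywhere, and by at most $b_i$ at the local extrema.
Theorem~\ref{thm:stable} gives the inequality $\le$ in \eqref{eq:profile}.

For the other inequality, take an $\e$-interleaving of slack $\sigma\le(1-m)\e$.
We need an index $i$ with $a_i\le\e$ and $b_i\le\sigma$.
The top of $H$ is $b_j$ above the top of $G$, so $b_j\le\sigma$.
If $\e\ge1$ we can therefore take $i=j$, so assume that $\e<1$.

Write $T_u^+$ for the part of $T_u$ at height at least $5$, and fix an even $u$.
The connected set $\Phi(T_u^+)$ avoids the lowest point of $H$, so it lies in a single $T_{u'}$, with $u'$ odd.
Likewise $\Psi(T_{u'}^+)$ lies in a single tree, which is $T_u$ by \eqref{eq:interleaving} applied at the trunk point of height $10$.
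Choose $i$ with $u_i\ne u_i'$.
We treat the case $u_i=1$ and $u_i'=0$; the other is the same with $\Psi$ in place of $\Phi$.

Let $v$ be the leaf of the $i$th branch of $T_u$.
The set $\Phi(v)$ has heights in $(20i+9,20i+12)$, and it avoids the trunk by Lemma~\ref{lem:peak}.
So it lies on the $i$th branch of $T_{u'}$, which ends at height $f(v)-b_i$.
Thus $b_i\le\sigma$.
Next, let $P$ be the arc from $v$ to the trunk point of $T_u$ at height $20i+15$.
The connected set $\Phi(P)$ meets the $i$th branch of $T_{u'}$, and it meets the trunk above height $20i+14$.
Hence it contains their fork, at height $20i$.
Since $f\ge20i+a_i$ on $P$, we get $a_i\le\e$.
\end{proof}

\section{Optimality of the constants}\label{sec:sharp}

For $m=0$, optimality of the constants $5$ and $3$ is due to Bauer, Bjerkevik, and Fluhr~\cite{BBF}.
Since $d_I^m$ increases with $m$, this leaves open whether truncation lowers them.
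We show that it does not, using interleavings of slack zero, which bound all the $d_I^m$ at once.

\begin{proposition}\label{prop:comb}
For every integer $k\ge1$, there are connected Reeb graphs with $d_I^1(G,H)\le1+\frac1{2k}$ and $d_U(G,H)\ge5$.
\end{proposition}
\begin{proof}
Let $H$ be a comb, with a monotone spine spanning $[-100,100]$ and a tooth for each integer $0<j<20k$.
Tooth $j$ is an edge from the spine point at height $s_j=j/k$ up to a leaf at height $100(j+1)$.
Let $D\subset H$ be the open set consisting of the spine points with heights in $(0,20)$ and, for each $j$, the points of tooth $j$ below height $s_j+4$.

Obtain $G$ by gluing two copies of $H$ along $H\setminus D$.
Let $\pi\colon G\to H$ be the folding map, and let $\iota\colon H\to G$ be the inclusion of one copy.
Set $f=h\circ\pi+1$ on $\pi\inv(\overline D)$ and $f=h\circ\pi$ at the leaves, and extend linearly over the remaining edges.

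\emph{The interleaving.}
Put $\e=1+\frac1{2k}$.
We first check that every $y\in D$, of height $s$ say, is joined to $\partial D$ by a path in $\overline D$ with heights in $[s\pm2\e]$.
If $y$ is on tooth $j$ and $s\ge s_j+2$, climb that tooth.
Otherwise, if $s\le2$, descend to the spine point at height $0$.
In the remaining case, let $i$ be least with $s_i\ge s-2$.
Descend to the base of tooth $i$, and climb that tooth to height $s_i+4\le s+2+1/k$.

The two copies of this path show that $\iota\pi(x)\in C(x)$ for all $x\in G$.
Also, $\pi\iota$ is the identity, and both maps change heights by at most $1$.
So $\phi(x)=q(\pi x,f(x)-h(\pi x))$ and $\psi(y)=q(\iota y,h(y)-f(\iota y))$ form an $\e$-interleaving.
The only local extrema of $G$ and $H$ are the leaves, where $\pi$ and $\iota$ preserve heights.
By Lemma~\ref{lem:extremal} the slack is $0$, so $d_I^1(G,H)\le\e$.

\emph{The lower bound.}
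Suppose that $Z$ is a coupling of width less than $5$.
The leaves of $H$ lie at distinct multiples of $100$.
By Proposition~\ref{prop:five} and Lemma~\ref{lem:peak}, for each upper leaf $v$ of $G$ the fiber $Z(v)$ lies on the edge ending at $\pi(v)$.
The same holds for the lowest leaf, by its height alone.

Let $P_j$ be the part of tooth $j$ in $G$ which is not doubled, so that $f\ge s_j+5$ on $P_j$.
Then $Z(P_j)$ is connected, meets tooth $j$, and lies strictly above height $s_j$.
Hence it avoids the spine of $H$.

Now let $y$ be the spine point of $H$ at height $10$.
The connected set $Z\inv(y)$ avoids every $P_j$ and has heights in $(5,15)$.
So it lies in one of the two disjoint open copies of $D$.
The copy $L\subset G$ of the whole spine which runs through the other copy of $D$ therefore has $y\notin Z(L)$.
But $Z(L)$ is connected, and it meets the spine of $H$ below height $-95$ and above height $95$.
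It must contain $y$, which is a contradiction.
\end{proof}

For the second example, we recall the definition of $d_{FD}$~\cite{BGW}.
Let $d_f(x,x')$ be the least length of an interval $I$ such that $x$ and $x'$ are connected in $f\inv(I)$.
Then $d_{FD}(G,H)$ is the infimum, over continuous maps $\mu\colon G\to H$ and $\nu\colon H\to G$, of
\begin{equation}\label{eq:FD}
\max\Bigl\{\|f-h\circ\mu\|_\infty,\ \|h-f\circ\nu\|_\infty,\ \tfrac12\sup|d_f(x,x')-d_h(y,y')|\Bigr\}.
\end{equation}
Here $(x,y)$ and $(x',y')$ range over the pairs of the form $(x,\mu(x))$ or $(\nu(y),y)$.

\begin{proposition}\label{prop:tree}
There are trees with $d_I^1(G,H)\le1$ and $d_{FD}(G,H)\ge3$.
\end{proposition}
\begin{proof}
Both trees have a monotone trunk spanning $[-300,300]$, and $T(s)$ denotes its point at height $s$.
\begin{itemize}
\item In $G$, attach an edge $\alpha$ from $T(-2)$ up to height $100$, an edge $\lambda$ from $T(0)$ down to height $-2$, and an edge $\beta$ from the bottom of $\lambda$ up to height $200$.
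\item In $H$, attach an edge $\lambda$ from $T(-3)$ up to height $-1$, and edges $\alpha$ and $\beta$ from the top of $\lambda$ up to heights $100$ and $200$.
\end{itemize}
In each tree, also attach the mirror images of these three edges under $s\mapsto-s$.
Mirror images are treated symmetrically in what follows.

\emph{The interleaving.}
We define height preserving maps $\phi_0\colon G\to H$ and $\psi_0\colon H\to G$ piece by piece.
Both send the trunk and $\lambda$ to the trunk.
The map $\phi_0$ sends $\alpha$ into $\lambda\cup\alpha$ and $\beta$ into $\lambda\cup\beta$, while $\psi_0$ sends $\alpha$ into $\alpha$ and $\beta$ into $\beta$.
The pieces of $\phi_0$ disagree only at height $-2$, where the competing values are connected in $h\inv[-3,-1]$.
The pieces of $\psi_0$ disagree only at height $-1$, where the competing values are connected in $f\inv[-2,0]$.
So composing with $\eta$ gives well defined morphisms $G\to S_1H$ and $H\to S_1G$, with slack $0$.

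The composite $\psi_0\phi_0$ moves only the points of $\lambda$, and the points of $\alpha\cup\beta$ with heights in $[-2,-1]$.
Such a point has height $s\in[-2,0]$, and it is connected to its image $T(s)$ in $f\inv[-2,0]\subseteq f\inv[s\pm2]$.
The composite $\phi_0\psi_0$ moves only the points of $\lambda$.
Such a point has height $s\in[-3,-1]$, and it is connected to its image $T(s)$ in $h\inv[-3,s]\subseteq h\inv[s\pm2]$.
So \eqref{eq:interleaving} holds, and $d_I^1(G,H)\le1$.

\emph{The lower bound.}
Suppose that \eqref{eq:FD} is less than $3$ for some $\mu$ and $\nu$.
Let $w$ be the leaf of $\alpha$ or $\beta$ in $H$.
The pairs $(\nu w,w)$ and $(\nu w,\mu\nu w)$ show that $d_h(w,\mu\nu w)<6$.
If $\nu(w)$ had an up-path of height $10$, its image under $\mu$ would stay above $h(w)-6$ and end above $h(w)$.
This would connect $w$ to a higher point inside $\{h>h(w)-6\}$, which is impossible.
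Since $|f(\nu w)-h(w)|<3$, it follows that $\nu(w)$ lies near the leaf of the edge of the same name in $G$.

In $G$, the point $T(0)$ separates $\alpha$ from $\beta$.
So some $y$ on the arc $\alpha\cup\beta$ of $H$ has $\nu(y)=T(0)$, and so does some $y'$ on the mirror image of this arc.
Every path from $y$ to $y'$ passes through $T(-3)$ and $T(3)$.
Thus $d_h(y,y')\ge6$ while $d_f(\nu y,\nu y')=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}(b) and~\ref{thm:sharp}]
The inequalities in Theorem~\ref{thm:sharp} follow from \eqref{eq:BBF}, together with $d_I\le d_I^m$ and, for $m<1$, $(1-m)d_I^m\le d_I$.
We have $d_I^m\le d_I^1$, $d_U\le d_U^m$, and $d_{FD}\le d_{FC}$.
So Propositions~\ref{prop:comb} and~\ref{prop:tree} show that the constants $5$ and $3$ in both theorems are optimal for every $m$.

For single edges spanning $[0,1]$ and $[0,2]$, we have $d_{FD}\le d_{FC}\le d_U\le1$.
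Every interleaving between them has slack at least $1$, so $d_I^m\ge1/(1-m)$.
Hence the constant $1/(1-m)$ is optimal.

Finally, take a tree shaped like the letter Y and move its fork slightly, keeping the leaves fixed.
By Theorem~\ref{thm:stable} and Lemma~\ref{lem:local}, the two trees have $0<d_I^m=d_U^m<\infty$ for every $m\in[0,1]$.
So the lower bound in Theorem~\ref{thm:main}(a) is optimal as well.
\end{proof}

\section{Conclusion and discussion}\label{sec:conclusion}

Our results give a geometric meaning to the slope of a truncated interleaving distance.
Within a combinatorial type, $d_I^m$ is locally a weighted maximum norm on the vertex heights, in which local extrema have weight $1/(1-m)$ and all other vertices have weight $1$.
The metric obtained by measuring lengths of paths is $d_U^m$.
The distance $d_I^m$ can fall below it by a factor approaching $5$ and by no more, whatever the value of $m$.

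Some questions remain.
On trees, $d_U\le3d_I$ by~\cite{BBF}, and we do not know whether $d_U^m\le3d_I^m$ holds there for all $m$; Proposition~\ref{prop:tree} shows that no smaller constant is possible.
Also, our geodesics are explicit once a maximal coupling is known, but the subdivision used to describe that coupling grows with the ratio of the height range to $\delta$.
For computing morphs between Reeb graphs, it would be useful to bound their complexity in terms of the sizes of the two graphs alone.

\end{document}
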